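\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow up for modified and perturbed Hou-Luo models]{A Short Proof of Blow Up for Modified and Perturbed Hou-Luo Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hou-Luo model is a one-dimensional system describing axisymmetric 3D Euler flow along a wall.
Do, Kiselev and Xu proved that it blows up in finite time when the lower order part of the boundary layer Biot-Savart law is retained, and also when the Biot-Savart kernel is subjected to a general symmetric $C^2$ perturbation.
We give short proofs of both theorems. For the first, one formula for the kernel displays the required signs without any case analysis.
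For the second, a more singular weight absorbs the perturbation pointwise. Both theorems then follow from the same pair of differential inequalities, and no largeness condition on the data is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of two theorems on singularity formation in 1D models of the 3D axisymmetric Euler equation.
The models go back to the computations of Luo and Hou \cite{LH}, which showed very fast growth of vorticity at a circle of stagnation points on the wall of a cylinder.
To describe the flow along the wall, they proposed the system
\begin{equation}\label{model}
\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0,
\end{equation}
closed by the law $u_x=H\omega$, where $H$ is the Hilbert transform. This is the Hou-Luo (HL) model.

Blow up was first proved for a variant with a simpler velocity law by Choi, Kiselev and Yao \cite{CKY}, and then for the HL model by Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{six}.
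Kiselev \cite{K} presents a version of the latter proof along characteristics, based on the same kernel inequalities.
More recent work on the law $u_x=H\omega$ constructs self-similar and asymptotically self-similar singularities \cite{CHH,HQWW,HuangLi}. These results describe particular solutions in much more detail, by considerably longer arguments.

The law $u_x=H\omega$ is only the leading part of the one obtained from a boundary layer of finite thickness.
Do, Kiselev and Xu \cite{DKX} proved that blow up persists for the full law, for a wide class of odd data of one sign on a half period.
Most of their proof is devoted to three inequalities for the kernel. These are obtained by dividing the domain into several regions, by using estimates for the HL kernel from \cite{six}, and by computing the trigonometric coefficients of a polynomial in the thickness parameter.
They also proved blow up for general $C^2$ perturbations of the HL kernel. That proof needs an a priori $L^1$ bound on the vorticity, and it takes a weighted integral of $\theta_0$ large enough to overcome the error terms.

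\medskip
In Section~\ref{secmod} we reprove the first theorem, for the whole class of data treated in \cite{DKX}.
We write the kernel as an integral over the thickness parameter and pass to the variables $p=\sec^2x$, $q=\sec^2y$.
The derivative whose sign is at issue then becomes a positive symmetric factor times
\[
\frac pq-\frac qp+\text{positive terms},
\]
and the inequalities can be read off.
In Section~\ref{secpert} we reprove the second theorem. We use the weight $x^{-2}$ in place of $\cot x$, which leaves enough room in the kernel inequalities to absorb the perturbation.
No error terms arise, so neither the $L^1$ bound nor the largeness condition is needed.

\medskip
The general plan, which is to couple two weighted integrals and to control a quadratic form in $\omega$ by symmetrization, is that of \cite{six}, and it is also followed in \cite{DKX}.
Our integral over the thickness parameter is suggested by the differentiation in that parameter in \cite[Lemma 3.2(c)]{DKX}.
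Symmetrization with weights more singular than $\cot x$ was used by Chen \cite{Chen} for the De Gregorio model.
What we add is the formula \eqref{Gamma}, the pointwise treatment of perturbations in Lemma~\ref{keypert}, and a choice of functionals that suits both weights.
Apart from standard local existence theory, the proofs use no earlier results.

\section{The Model Equations and Their Local Theory}\label{secmodel}

We consider $L$-periodic solutions of \eqref{model} and put $\mu=\pi/L$. The \emph{modified} law is
\begin{equation}\label{mod}
u(x)=\frac1{2\pi}\int_0^L\log\frac{\sin^2\mu(x-y)}{\sin^2\mu(x-y)+a}\,\omega(y)\,dy,\qquad a>0.
\end{equation}
For mean zero $\omega$, it is the periodic form of convolution with $\frac1\pi\log\big(|x|/\sqrt{x^2+h^2}\big)$, where $h$ is the thickness of the layer and $a=\sinh^2\mu h$; see \cite{DKX}.
The \emph{perturbed} law is
\begin{equation}\label{pert}
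u(x)=\frac1\pi\int_0^L\big(\log|\sin\mu(x-y)|+f(x,y)\big)\,\omega(y)\,dy,
\end{equation}
where $f\in C^2(\R^2)$ is $L$-periodic in each variable and $f(-x,-y)=f(x,y)$.
Note that \eqref{mod} has the form \eqref{pert} with a smooth $f$.

We use the usual local existence and continuation statement.

\begin{proposition}\label{lwp}
Let $m=1$, or let $m\ge1$ be any integer if $f$ is smooth. For periodic data in $H^m\times H^{m+1}$, the system \eqref{model}, \eqref{pert} has a unique maximal solution $(\omega,\theta)\in C([0,T^*);H^m\times H^{m+1})$. If $T^*<\infty$, then
\begin{equation}\label{BKM}
\int_0^{T^*}\|u_x(\cdot,t)\|_{L^\infty}\,dt=\infty.
\end{equation}
\end{proposition}

This follows from the standard energy method (see \cite[Chapter 3]{MB}, and \cite{HL} for the HL model). We record the estimates involved, since $f$ is only $C^2$.
The map $\omega\mapsto u$ is bounded from $H^j$ to $H^{j+1}$ for $0\le j\le m$, because $u_x-H\omega$ is an integral operator with kernel $f_x/\pi$.
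Hence $E=\|\omega\|_{H^m}^2+\|\theta_x\|_{H^m}^2$ satisfies
\[
E'\le C\big(1+\|u_x\|_{L^\infty}+\|\omega\|_{L^\infty}+\|\theta_x\|_{L^\infty}\big)E\le C(1+\sqrt E)E,
\]
and the difference of two solutions $(\omega,\theta_x)$ obeys a linear Gronwall inequality in $L^2$ with constant depending on their $H^1$ norms. This gives existence and uniqueness.
If $X_t$ is the flow of $u$, then
\begin{equation}\label{flow}
\theta(X_t(x),t)=\theta_0(x),\qquad
\omega(X_t(x),t)=\omega_0(x)+\int_0^t\frac{\theta_0'(x)}{\partial_xX_s(x)}\,ds.
\end{equation}
Thus $\int_0^t\|u_x\|_{L^\infty}$ controls $\|\theta_x\|_{L^\infty}$ and $\|\omega\|_{L^\infty}$, and therefore $E$. This gives \eqref{BKM}.

\medskip
We call the initial data \emph{admissible} if
\begin{itemize}
\item $\omega_0$ and $\theta_0$ are smooth and $L$-periodic, $\omega_0$ is odd and $\theta_0$ is even;
\item $\omega_0\ge0$ and $\theta_0'\ge0$ on $[0,L/2]$;
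\item $\theta_0(0)=0$ and $M:=\theta_0(L/2)>0$.
\end{itemize}
This is the class of \cite[Section 3]{DKX}, with the trivial case $\theta_0\equiv0$ excluded. An example is $\omega_0=0$, $\theta_0=\sin^2\mu x$.
By uniqueness, $\omega$ and $u$ stay odd and $\theta$ stays even. In particular $\omega$ has mean zero, and $\omega$, $\theta_x$, $u$ vanish at $0$ and $L/2$.
The flow therefore fixes these two points, and \eqref{flow} shows that
\[
\omega\ge0,\quad\theta_x\ge0\quad\text{on }[0,L/2],\qquad\theta(0,t)=0,\qquad\theta(L/2,t)=M.
\]

Passing to $\omega(x/\mu,t)$, $\mu\theta(x/\mu,t)$, $\mu u(x/\mu,t)$ and $f(x/\mu,y/\mu)$, we may take $L=\pi$, and we do so in all proofs.
Since $\omega$ is odd, \eqref{pert} becomes
\begin{equation}\label{fold}
u(x)=-\frac1\pi\int_0^{\pi/2}W(x,y)\,\omega(y)\,dy,\qquad
W(x,y)=\log\left|\frac{\sin(x+y)}{\sin(x-y)}\right|+f(x,-y)-f(x,y).
\end{equation}

\section{Blow Up for the Modified Kernel on the Circle}\label{secmod}

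The following is Theorem 3.1 of \cite{DKX}, stated for the full class of data.

\begin{theorem}\label{main}
For every $a>0$ and all admissible initial data, the solution of \eqref{model}, \eqref{mod} has $T^*<\infty$, and \eqref{BKM} holds.
\end{theorem}

Given a positive decreasing weight $\varphi$ on an interval $(0,\ell)$, set
\[
\Gamma(x,y)=-\partial_x\big[\varphi(x)W(x,y)\big].
\]
We need two properties of the kernel, for distinct $x,y\in(0,\ell)$:

\medskip
\noindent{\bf (A)} $W\ge0$, and there is $c>0$ such that $|(\sqrt\varphi)'(x)|\,W(x,y)\ge c\,\varphi(y)$ for $x<y$.

\smallskip
\noindent{\bf (B)} $\Gamma(x,y)\ge0$ and $\Gamma(x,y)+\Gamma(y,x)\ge0$ for $x>y$.

\begin{lemma}\label{keymod}
For the law \eqref{mod}, properties {\rm (A)} and {\rm (B)} hold with $\ell=\pi/2$ and $\varphi=\cot x$.
\end{lemma}

\begin{proof}
Put $p=\sec^2x$, $q=\sec^2y$ and
\[
S_\pm=\sin^2(x\pm y)=\frac{(\tan x\pm\tan y)^2}{pq},
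\]
so that $0<S_-<S_+\le1$. Then
\begin{equation}\label{W}
W=\frac12\log\frac{S_+(S_-+a)}{S_-(S_++a)}=\frac12\int_0^a\frac{S_+-S_-}{(S_++b)(S_-+b)}\,db>0.
\end{equation}
Replace $S_-$ by $S_+$ in the denominator and integrate. For $x<y$ this gives
\begin{equation}\label{lower}
W\ge\frac{a}{2(S_++a)}\cdot\frac{S_+-S_-}{S_+}
\ge\frac a{2(1+a)}\cdot\frac{4\tan x\tan y}{(\tan x+\tan y)^2}
\ge\frac a{2(1+a)}\cdot\frac{\tan x}{\tan y}.
\end{equation}
Since $|(\sqrt\varphi)'|=(1+\varphi^2)/(2\sqrt\varphi)\ge\varphi/2$, property (A) holds with $c=a/(4+4a)$.

For (B), multiply the numerator and denominator in \eqref{W} by $pq$. As $\tan^2x=p-1$ and $\tan^2y=q-1$, we get
\[
W\cot x=2\tan y\int_0^a\frac{db}{D_b},\qquad
D_b=\frac pq+\frac qp-2+2b(p+q-2)+b^2pq.
\]
Now $\partial_x=2\tan x\cdot p\,\partial_p$, so
\begin{equation}\label{Gamma}
\Gamma(x,y)=4\tan x\tan y\int_0^a\left(\frac pq-\frac qp+2bp+b^2pq\right)\frac{db}{D_b^2}.
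\end{equation}
The function $D_b$ is symmetric in $x$ and $y$. The term $p/q-q/p$ is positive for $x>y$, and it cancels in $\Gamma(x,y)+\Gamma(y,x)$. All other terms are positive. This proves (B).
\end{proof}

The next lemma converts (A) and (B) into blow up. We state it so that it also applies in Section~\ref{secpert}.

\begin{lemma}\label{blow}
Let $0<\ell\le\pi/2$, and let $\varphi$ be smooth, positive and decreasing on $(0,\ell)$, with $\varphi+x|\varphi'|\le Cx^{-2}$. Assume {\rm (A)} and {\rm (B)}.
If a solution of \eqref{model}, \eqref{fold} with admissible data satisfies $\omega=\theta_x=0$ on $[\ell,\pi/2]$ for all $t<T^*$, then $T^*<\infty$.
\end{lemma}

\begin{proof}
Define
\[
I(t)=\int_0^\ell\theta\theta_x\sqrt\varphi\,dx,\qquad J(t)=\int_0^\ell\theta^2\omega\varphi\,dx.
\]
On compact subintervals of $[0,T^*)$ we have $|\theta|+|\theta_t|+|u|\le Cx$. Hence $I$ and $J$ are finite and continuously differentiable, and the integrations by parts below produce no boundary terms at $0$. There are none at $\ell$ either, since $\omega$ and $\theta_x$ vanish there.

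From $(\theta\theta_x)_t+(u\theta\theta_x)_x=0$, property (A) and Fubini's theorem,
\begin{equation}\label{dI}
I'=\int_0^\ell\theta\theta_x\,u\,(\sqrt\varphi)'\,dx
\ge\frac c\pi\int_0^\ell\theta\theta_x(x)\int_x^\ell\omega(y)\varphi(y)\,dy\,dx=\frac c{2\pi}J.
\end{equation}
From $(\theta^2\omega)_t+u(\theta^2\omega)_x=\theta^2\theta_x$,
\[
J'=\int_0^\ell\theta^2\theta_x\varphi\,dx+\int_0^\ell\theta^2\omega\,(u\varphi)_x\,dx.
\]
The first integral is at least $I^2/M$, by the Cauchy-Schwarz inequality for the measure $\theta_x\,dx$, which has mass $M$. The second integral is the limit as $\delta\to0$ of
\begin{multline*}
\frac1\pi\iint_{|x-y|>\delta}\theta^2(x)\,\Gamma(x,y)\,\omega(x)\omega(y)\,dx\,dy\\
=\frac1\pi\iint_{x>y+\delta}\big[\theta^2(x)\Gamma(x,y)+\theta^2(y)\Gamma(y,x)\big]\omega(x)\omega(y)\,dx\,dy,
\end{multline*}
where $x,y\in(0,\ell)$.
To justify the limit, write $\Gamma=-\varphi'W-\varphi W_x$. The contribution of $-\varphi'W\ge0$ converges monotonically. In the other one, $\theta^2\omega\varphi$ is bounded and $W_x=\cot(x+y)-\cot(x-y)+O(1)$. The principal value integral for $u_x$ thus converges uniformly in $x$, because $\omega$ is H\"older continuous and vanishes at $0$ and $\ell$.

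Since $\theta^2$ is nondecreasing, (B) shows that the bracket is at least $\theta^2(y)[\Gamma(x,y)+\Gamma(y,x)]\ge0$. Therefore
\begin{equation}\label{dJ}
J'\ge I^2/M.
\end{equation}
We have $I(0)>0$ and $J\ge0$, so \eqref{dI} and \eqref{dJ} give $IJ>0$ for $t>0$. With $\kappa=\min\{c/(2\pi),1/M\}$, they also give
\[
(IJ)'\ge\kappa\,(I^3+J^2)\ge\kappa\,(I^3)^{2/5}(J^2)^{3/5}=\kappa\,(IJ)^{6/5}.
\]
Thus the positive function $(IJ)^{-1/5}$ has derivative at most $-\kappa/5$ on $(0,T^*)$, which forces $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{keymod}, we can apply Lemma~\ref{blow} with $\ell=\pi/2$ and $\varphi=\cot x$; the vanishing condition is automatic. So $T^*<\infty$, and Proposition~\ref{lwp} gives \eqref{BKM}.
\end{proof}

\begin{remark}
Formulas \eqref{W}--\eqref{Gamma} remain valid for $a=\infty$, with $c=1/4$. In that case $W$ is the HL kernel, so the argument also proves the periodic blow up theorem of \cite{six}.
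\end{remark}

\section{Perturbations of the Hou-Luo Kernel}\label{secpert}

The next statement contains Theorem 4.1 of \cite{DKX}. The only additional requirement on the data is that they be localized near the origin.

\begin{theorem}\label{stab}
Let $f$ be as in \eqref{pert}. There is $\epsilon\in(0,L/2)$, depending only on $f$ and $L$, with the following property.
For all admissible data with $\omega_0=\theta_0'=0$ on $[\epsilon,L/2]$, the solution of \eqref{model}, \eqref{pert} has $T^*<\infty$, and \eqref{BKM} holds.
\end{theorem}

\begin{lemma}\label{keypert}
For the law \eqref{pert}, there is $\ell=\ell(f)\in(0,1]$ such that {\rm (A)} and {\rm (B)} hold with $\varphi=x^{-2}$.
\end{lemma}

\begin{proof}
On $[0,1]^2$ write $W=W_0+g$, where
\[
W_0=\log\left|\frac{x+y}{x-y}\right|,\qquad g=\sigma(x+y)-\sigma(x-y)+f(x,-y)-f(x,y),
\]
and $\sigma(s)=\log(s^{-1}\sin s)$ is smooth and even on $[-2,2]$.
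The function $g$ is $C^2$, and it vanishes on both axes because $f(0,-y)=f(0,y)$.
With $K=\max_{[0,1]^2}|g_{xy}|$, it follows that $|g|\le Kxy$ and $|xg_x|\le Kxy$.
On the other hand, the inequality $\log\frac{1+s}{1-s}\ge2s$ for $0\le s<1$ gives
\begin{equation}\label{W0}
W_0\ge2\min\{x/y,\,y/x\}\ge2xy/\ell^2\qquad\text{on }(0,\ell)^2.
\end{equation}
Choose $\ell\le1$ with $K\ell^2\le1/3$. Then $|g|\le W_0/6$ and $|xg_x|\le W_0/6$ on $(0,\ell)^2$.

In particular $W\ge\frac56W_0>0$. For $x<y$, \eqref{W0} gives $x^{-2}W\ge\frac5{3xy}\ge y^{-2}$, which is (A).
Next,
\[
\Gamma(x,y)=\frac{2W_0+2g-xg_x}{x^3}+\frac{2y}{x^2(x^2-y^2)}\ge\frac{3W_0}{2x^3}+\frac{2y}{x^2(x^2-y^2)}.
\]
Let $x>y$. The right side is then positive. Add the same bound with $x$ and $y$ exchanged, drop the term $3W_0/(2x^3)$, and use $W_0\ge2y/x$. We obtain
\[
\Gamma(x,y)+\Gamma(y,x)\ge\frac3{xy^2}-\frac2{x^2y^2}\cdot\frac{x^3-y^3}{x^2-y^2}\ge0,
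\]
since $\frac{x^3-y^3}{x^2-y^2}=x+\frac{y^2}{x+y}\le\frac32x$. This is (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Take $\ell$ from Lemma~\ref{keypert} and any $\epsilon\in(0,\ell)$. By \eqref{flow}, $\omega$ and $\theta_x$ vanish on $[X_t(\epsilon),\pi/2]$.
As long as $X_t(\epsilon)<\ell$, formula \eqref{fold} and $W\ge0$ give $u(X_t(\epsilon),t)\le0$. Hence $X_t(\epsilon)\le\epsilon$ for all $t<T^*$.
Lemma~\ref{blow} now applies with $\varphi=x^{-2}$, and Proposition~\ref{lwp} gives \eqref{BKM}.
\end{proof}

\section{Appendix: The Modified Kernel on the Line}

The same proof works on $\R$, where $u=k*\omega$ with $k(x)=\frac1{2\pi}\log\frac{x^2}{x^2+a}$.
This kernel maps $H^j(\R)$ to $H^{j+1}(\R)$, so the local theory for $(\omega,\theta_x)$ is unchanged.
Let $\omega_0$ and $\theta_0'$ be smooth, odd, supported in $[-\ell,\ell]$ and nonnegative on $[0,\ell]$, with $\theta_0(0)=0<\theta_0(\ell)$.

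We have $u=-\frac1\pi\int_0^\infty W\omega\,dy$, where $W$ is given by \eqref{W} with $S_\pm=(x\pm y)^2$. Since $W\ge0$, the supports stay in $[-\ell,\ell]$.
Take $\varphi=1/x$. As in \eqref{lower}, $W\ge\frac{a}{2(4\ell^2+a)}\cdot\frac xy$ for $x<y<\ell$, and $|(\sqrt\varphi)'|\ge\varphi/(2\sqrt\ell)$. This gives (A). Property (B) is read off from
\[
\Gamma(x,y)=8xy\int_0^a\frac{x^2-y^2+b}{\big((x^2-y^2)^2+2b(x^2+y^2)+b^2\big)^2}\,db.
\]
The proof of Lemma~\ref{blow} applies with $M=\theta_0(\ell)$ and with $(x\pm y)^{-1}$ in place of $\cot(x\pm y)$. So all such solutions blow up in finite time.

\end{document}
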